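\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem*{questions}{Questions}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{structure}{Structure of paper}
\newtheorem*{conventions}{Conventions}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathbb H_c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
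\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cHom}{\mathcal H\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Singular varieties as colimits of resolutions]{Derived categories of singular varieties as colimits over their resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Kuwagaki conjectured that the derived category of a singular toric variety is the colimit of the derived categories of its toric orbifold resolutions, and made a mirror conjecture for wrapped constructible sheaves. We prove both conjectures, and show that an explicit finite set of resolutions suffices. For Gorenstein toric varieties we determine exactly when the crepant resolutions suffice. We then prove the colimit formula for varieties with toroidal singularities and for varieties with finite quotient singularities, and show that it fails for a Gorenstein canonical fourfold. As an application, homological mirror symmetry for every singular toric variety is deduced from the smooth case.
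\end{abstract}

\maketitle

\section{Introduction}

A resolution $Y\to X$ of a singular variety gives a pushforward $D(Y)\to D(X)$ on bounded derived categories of coherent sheaves. For the singularities of the minimal model program this functor is a Verdier quotient~\cite{Lank}. Its kernel, however, is defined in terms of~$X$. To transfer a theorem such as homological mirror symmetry from smooth spaces to~$X$, one wants a presentation of~$D(X)$ in which only smooth spaces appear.

\begin{questions}
Let $X$ be a singular variety.
\begin{enumerate}
\item[(i)] Is $D(X)$ the colimit of the derived categories of its resolutions?
\item[(ii)] If so, which resolutions are needed?
\end{enumerate}
\end{questions}

Orbifold resolutions must be allowed, since otherwise the answer to~(i) is negative already for the $A_1$ surface singularity. For toric~$X$, a positive answer is Conjecture~1 of Donovan and Kuwagaki~\cite[Section~6]{DK}, and its mirror is their Conjecture~2. We prove these conjectures, and then study the questions beyond toric geometry.

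\subsection{Background}

\subsubsection*{Cohomology of flobers}
For a flop $X_-\to X_0\leftarrow X_+$ of relative dimension one, Bondal, Kapranov, and Schechtman~\cite{BKS} regard the derived categories of $X_\pm$ and of their fibre product as a categorified perverse sheaf, or \emph{flober}. Its top cohomology with compact support $\mathbb H^2_c$ is a homotopy push-out, which they identify with~$D(X_0)$. Donovan and Kuwagaki carry out the mirror calculation for the $A_1$ singularity and the conifold, and so obtain mirror symmetry for these two singular spaces.

\subsubsection*{Webs}
We use the same construction with any number of resolutions. A \emph{web} over~$X$ is a finite nonempty family of orbifold resolutions $Y_i\to X$. Choose a further orbifold resolution~$Z$ with morphisms $p_i\colon Z\to Y_i$ over~$X$, and let
\[
\Hc(Y_\bullet)=\colim\big(D(Z)\xrightarrow{\;p_{i*}\;}D(Y_i)\big)_i
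\]
be the homotopy colimit in the Morita model of dg-categories. It does not depend on~$Z$. We say that the web \emph{computes}~$X$ if the functor $\Hc(Y_\bullet)\to D(X)$ induced by pushforward is an equivalence.

\subsection{Results}

\subsubsection*{Toric varieties}
Let $X$ be the toric variety of a fan~$\Sigma$ in~$N_\R$. A finite set~$S$ of nonzero lattice vectors in the support of~$\Sigma$ is \emph{generating} if, for every $\sigma\in\Sigma$, the set $S\cap\sigma$ spans the cone~$\sigma$ and generates the group $N\cap\R\sigma$. The union of the Hilbert bases of the cones is an example. For each~$v\in S$, star subdivision at~$v$ gives a toric orbifold resolution~$Y_v$ \emph{centred at}~$v$, defined in Section~\ref{sec toric}.

\begin{keytheorem}[Theorem~\ref{thm toric}]\label{A}
Let $X$ be any toric variety and $S$ a generating set. Then the web $(Y_v)_{v\in S}$ computes~$X$. Consequently
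\[
\colim_Y D(Y)\xrightarrow{\ \sim\ }D(X),
\]
where $Y$ runs over all toric orbifold resolutions of~$X$.
\end{keytheorem}

Write $T$ for the real torus dual to~$N$, and $\Lambda_X,\Lambda_Y\subset\Omega_T$ for the skeleta of Fang--Liu--Treumann--Zaslow.

\begin{keytheorem}[Theorem~\ref{thm mirror}]\label{B}
We have $\Lambda_X=\bigcap_{v\in S}\Lambda_{Y_v}$, and the categories of wrapped constructible sheaves satisfy
\[
\colim_Y\Sh^w_{\Lambda_Y}(T)\xrightarrow{\ \sim\ }\Sh^w_{\Lambda_X}(T).
\]
\end{keytheorem}

These are Conjectures~1 and~2 of~\cite{DK}. The proof of Theorem~\ref{A} does not use mirror symmetry. The coherent-constructible correspondence for singular toric varieties, first proved in~\cite{K}, therefore follows from the smooth case in the way proposed in~\cite{DK}: see Corollary~\ref{cor ccc}.

\subsubsection*{Crepant webs}
If $X$ is Gorenstein, each cone~$\sigma$ is the cone over a lattice polytope~$P_\sigma$ at height one. The finitely many crepant toric orbifold resolutions then form a distinguished web.

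\begin{keytheorem}[Theorem~\ref{thm crepant}]\label{C}
The web of crepant toric orbifold resolutions of a Gorenstein toric variety~$X$ computes~$X$ if and only if, for every cone~$\sigma$, the lattice points of~$P_\sigma$ generate $N\cap\R\sigma$.
\end{keytheorem}

The condition holds whenever $X$ has a crepant resolution by a toric variety, and so always in dimension at most~$3$.

\subsubsection*{Other singularities}
Say that a variety~$X$ satisfies \emph{birational descent} if $D(X)$ is the colimit of~$D(Y)$ over all its orbifold resolutions~$Y$. This holds as soon as one web computes~$X$.

\begin{keytheorem}[Theorems~\ref{thm toroidal}, \ref{thm quotient}, \ref{thm counter}]\label{D}\leavevmode
\begin{enumerate}
\item[(i)] Every toroidal embedding without self-intersection satisfies birational descent.
\item[(ii)] Let $X$ have finite quotient singularities. Then its canonical stack, together with any one resolution by a variety, computes~$X$.
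\item[(iii)] The affine cone over a very general quartic threefold, which is Gorenstein and canonical, does not satisfy birational descent.
\end{enumerate}
\end{keytheorem}

\begin{remark}
We do not characterize the singularities satisfying birational descent. Nor do we claim that our webs satisfy the invertibility conditions required of a flober: the categories $D(Y_i)$ need not be equivalent to each other.
\end{remark}

\subsection{Method of proof}
The main work is Theorem~\ref{A}. The statement is local, so let $X=\Spec R$ be given by a cone~$\sigma$. Rounding linear functions gives a line bundle~$L_x$ on every toric resolution for each $x\in M_\R$, and these bundles are preserved by pushforward. They define compatible functors from modules over a single category~$\cC$, with objects the points of~$M_\R$, to all the resolutions. We prove the following.
\begin{enumerate}
\item Every complex on a resolution comes from a complex of $\cC$-modules, and its pushforward to~$X$ is the value of this complex just above a lattice point.
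\item A module supported in a slab on which $\pair{-}{v}$ stays between consecutive integers, away from the lower one, gives zero on~$Y_v$.
\item A module which vanishes just above the lattice points is built from such slab modules, with $v\in S$.
\end{enumerate}
Thus the functor from $\cC$-modules to the colimit factors through $R$-modules, and this gives an inverse to pushforward.

\subsection{Related work}
The closest results are the calculations in \cite{BKS,DK} recalled above. The Bondal--Orlov localization conjecture asserts that $D(Y)\to D(X)$ is a Verdier quotient when $X$ has rational singularities. After work of Efimov~\cite{E}, it was proved for quotient singularities by Pavic and Shinder~\cite{PS}, and for singularities of klt type, including toric ones, by Lank~\cite{Lank}. Our results add that the kernel is generated by kernels of morphisms between smooth models. By Theorem~\ref{D}(iii), this is a strictly stronger property.

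The bundles~$L_x$ are those of Bondal and Thomsen. Proposition~\ref{prop diagonal} is a form of the resolution of the diagonal of Hanlon--Hicks--Lazarev~\cite{HHL} and Favero--Huang~\cite{FH}. The behaviour of these bundles under birational maps is the basis of the Cox category~\cite{Cox}. The use of modules over the ordered space~$M_\R$ follows Vaintrob~\cite{V}; see also~\cite{KZ}. We prove the versions that we need. The last step in the proof of Theorem~\ref{D}(ii) is a variant of the descent criterion of Nevins~\cite{Nev}.

\begin{structure}
Section~\ref{sec examples} gives examples and Section~\ref{sec prelim} contains preliminaries. Section~\ref{sec constr} constructs the functors from $\cC$-modules. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec equiv}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{sec appl}.
\end{structure}

\begin{conventions}
We work over~$\C$. An \emph{orbifold} is a smooth connected separated Deligne--Mumford stack of finite type with trivial generic stabilizer. An \emph{orbifold resolution} is a proper birational morphism from an orbifold; root stacks are allowed. We write $\Qcoh$ for the unbounded derived category of quasicoherent sheaves. For an orbifold it is compactly generated, with compact objects~$D$~\cite{HR}. Functors on sheaves, including~$\Gamma$, are derived.
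\end{conventions}

\section{Examples}\label{sec examples}

For the $A_1$ singularity, $\sigma=\mathrm{Cone}(e_1,e_1+2e_2)$, and we may take $S=\{e_1,\,e_1+e_2,\,e_1+2e_2\}$. The two outer vectors both give the resolution $[\C^2/\Z_2]$, and the middle one gives the minimal resolution. The point $x=\frac12e_2^\vee$ is integral on the outer vectors but is not a lattice point. It accounts for the skyscraper sheaf on $[\C^2/\Z_2]$ with nontrivial character, which must be killed in the colimit. The minimal resolution kills it, because $\pair{x}{e_1+e_2}=\frac12$.

For the conifold, the four ray generators form a generating set, and give the two small resolutions. So Theorem~\ref{A} recovers both calculations used in~\cite{DK}. For the anticanonical cone over the del Pezzo surface of degree~$6$, the seven lattice points of the hexagon give a web of seven crepant resolutions which computes the cone.

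For $\C^4/\{\pm1\}$, the only crepant toric orbifold resolution is the quotient stack, and it does not compute the singularity. Here the ray generators span a sublattice of index~$2$. Adding the vector $\frac12(1,1,1,1)$ adds the blow-up of the singular point to the web, and the two resolutions together suffice.

\section{Preliminaries}\label{sec prelim}

\subsection{Colimits over resolutions}

Let $p\colon Z\to Y$ be a proper birational morphism of orbifolds. Quotient singularities are rational, so $p_*\cO_Z=\cO_Y$. Hence there is a semiorthogonal decomposition
\begin{equation}\label{eq sod}
D(Z)=\langle\ker p_*,\;p^*D(Y)\rangle,
\end{equation}
and $p_*$ is a Verdier quotient. The projector $\mathrm{Cone}(p^*p_*\to\mathrm{id})$ preserves direct sums and compact objects. So the kernel of~$p_*$ on $\Qcoh(Z)$ is the localizing subcategory generated by $\ker p_*\subset D(Z)$.

For a web with common resolution $f\colon Z\to X$, let $\cK\subset D(Z)$ be the thick subcategory, and $\cT\subset\Qcoh(Z)$ the localizing subcategory, generated by the $\ker p_{i*}$. The universal property of quotients gives
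\begin{equation}\label{eq Hc}
\Hc(Y_\bullet)=(D(Z)/\cK)^{\mathrm{idem}}.
\end{equation}
This is the category of compact objects in $\Qcoh(Z)/\cT$~\cite{Ne2}. By~\eqref{eq sod}, it is unchanged when $Z$ is replaced by a resolution dominating it.

A morphism between orbifold resolutions of~$X$ is unique up to unique isomorphism~\cite[Appendix~A]{FMN}, so they form a poset. Call a set~$\cI$ of resolutions \emph{directed} if any two members are dominated by a third. The set of all resolutions is directed.

\begin{lemma}\label{lem enlarge}
Suppose that a web computes~$X$, and that a directed set~$\cI$ contains~$Z$ and the~$Y_i$. Then $\colim_{Y\in\cI}D(Y)\simeq D(X)$.
\end{lemma}

\begin{proof}
For an idempotent-complete pretriangulated~$\mathcal E$, functors from the colimit to~$\mathcal E$ form the limit of the categories $\mathrm{Fun}(D(Y),\mathcal E)$. The transition functors are fully faithful and the index category is filtered. So all these categories embed in their colimit and, the index category being contractible, their limit is their intersection. This consists of the functors on~$D(Z)$ which kill $q_*(\ker p_*)$ for all diagrams $Z\xleftarrow{q}W\xrightarrow{p}Y$ in~$\cI$. Hence the colimit is $(D(Z)/\cK')^{\mathrm{idem}}$ for a thick subcategory with $\cK\subset\cK'\subset\ker f_*$. The hypothesis and~\eqref{eq Hc} give $\cK=\ker f_*$.
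\end{proof}

\begin{lemma}\label{lem dense}
If $f\colon Z\to X$ is a proper surjection from a Deligne--Mumford stack to a variety, then $f_*D(Z)$ split-generates~$D(X)$.
\end{lemma}

\begin{proof}
Let $V\subset X$ be a closed subvariety. There is a variety~$V'$, proper over~$Z$, which is generically finite onto~$V$. Modulo complexes with smaller support, the pushforward of~$\cO_{V'}$ is a nonzero sum of copies of~$\cO_V$. The claim follows by Noetherian induction.
\end{proof}

\begin{lemma}\label{lem local}
The property that a web computes~$X$ is Zariski local on~$X$, and is preserved by separated \'etale base change.
\end{lemma}

\begin{proof}
Let $\lambda$ be the localization of $\Qcoh(Z)$ onto~$\cT^\perp$. For $F,G\in D(Z)$, morphisms in~\eqref{eq Hc} are given by $\RHom(F,\lambda G)$, and $f_*\lambda G=f_*G$. Both $\cT$ and~$\cT^\perp$ are stable under tensoring with $f^*\Qcoh(X)$: this is clear for perfect complexes, and both subcategories are localizing. By Lemma~\ref{lem dense}, the web computes~$X$ exactly when $\Hc(Y_\bullet)\to D(X)$ is fully faithful. Twisting~$G$ by perfect complexes on~$X$, we see that this is equivalent to the natural map
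\begin{equation}\label{eq local}
f_*\cHom(F,\lambda G)\longrightarrow\cHom(f_*F,f_*G)
\end{equation}
being an isomorphism for all $F,G\in D(Z)$.

Let $X'\to X$ be separated and \'etale, with base change $u\colon Z'\to Z$. As $u$ is quasi-affine, $u^*D(Z)$ split-generates~$D(Z')$. Applying the projectors above, $u^*\cK$ split-generates the corresponding subcategory~$\cK'$. For $K\in\cK$ and $G\in\cT^\perp$ we have $\RHom(u^*K,u^*G)=\RHom(K,G\otimes u_*\cO)=0$, since $u_*\cO$ is pulled back from~$X$. So $\lambda$ commutes with~$u^*$, and \eqref{eq local} commutes with base change. Both claims follow.
\end{proof}

\subsection{Toric stacks}\label{sec toric}

Let $N$ be a lattice of rank~$d$ with dual~$M$. A toric orbifold resolution~$Y$ of $X=X_\Sigma$ is given by a simplicial subdivision of~$\Sigma$ with a nonzero lattice vector marked on each ray~\cite{BCS,FMN}. Write $B$ for the set of marked vectors, $D_b$ for the corresponding divisors, and $B_\rho=B\cap\rho$ for a cone~$\rho$ of the subdivision. A resolution~$Z$ maps to~$Y$ when its fan refines that of~$Y$, and each of its marked vectors lying in~$\rho$ is a sum of elements of~$B_\rho$. Taking common refinements and sufficiently divisible vectors shows that these resolutions form a directed set.

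For $\phi\in\Z^B$ put $\cO(\phi)=\cO(\sum\phi_bD_b)$. On the chart~$Y_\rho$ the functor~$\Gamma$ is exact, the bundles $\cO(\phi)$ generate, and
\begin{equation}\label{eq sections}
\Gamma(Y_\rho,\cO(\phi))=\Span\{\chi^m\mid \pair mb+\phi_b\ge0\text{ for }b\in B_\rho\}.
\end{equation}

\begin{definition}
The resolution~$Y$ is \emph{centred at}~$v$ if $v\in B$ and, for each cone~$\rho$ of~$Y$, the set $B_\rho\setminus\{v\}$ lies in a cone of~$\Sigma$ which does not contain~$v$.
\end{definition}

Such a resolution exists for every nonzero lattice vector~$v$ in the support of~$\Sigma$. Triangulate, without adding rays, the subfan of cones not containing~$v$. Then join~$v$ to each resulting cone which lies in a cone of~$\Sigma$ containing~$v$. Mark~$v$ and the primitive generators of the other rays. We write $Y_v$ for any resolution centred at~$v$.

\section{Module constructions}\label{sec constr}

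Throughout this section $X=\Spec R$ with $R=\C[\sigma^\vee\cap M]$, and all resolutions are toric. Fix $e\in\Int\sigma^\vee$, so that $e$ is positive on $\sigma\setminus\{0\}$.

\subsection{Modules on an ordered space}

Give $M_\R$ the preorder in which $x\le y$ when $y-x\in\sigma^\vee$. A \emph{graded module}~$E$ is a contravariant functor from $(M_\R,\le)$ to vector spaces. If $\Omega$ is the intersection of an upward closed and a downward closed set, write $\C_\Omega$ for the functor equal to~$\C$ on~$\Omega$, with identity maps there, and zero elsewhere.

For any subset $U\subset M_\R$, let $C_*(U;E)$ be the homotopy colimit of~$E$ over~$U^{\mathrm{op}}$. It is the complex with terms $\bigoplus E(x_n)$, summed over chains $x_0\le\dots\le x_n$ in~$U$. We call $U$ \emph{acyclic} if $C_*(U;\C)\simeq\C$.

\begin{lemma}\label{lem convex}
Let $\Omega\subset M_\R$ be nonempty and convex. Suppose that for each $x\in\Omega$ we have $x-\eps e\in\Int\Omega$ for all small $\eps>0$. Then $\Omega$ is acyclic.
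\end{lemma}

\begin{proof}
For $x\in\Omega$, the set $\Omega_x=\Int\Omega\cap(x-\Int\sigma^\vee)$ is nonempty, open and convex, and it increases with~$x$. Form the complex of sheaves on $\Int\Omega$ whose $n$th term is the sum, over chains $x_0\le\dots\le x_n$ in~$\Omega$, of the constant sheaf on~$\Omega_{x_0}$ extended by zero. Its stalk at~$y$ is the chain complex of $\{x\in\Omega\mid x-y\in\Int\sigma^\vee\}$. Every finite subset of this set has a lower bound $y+\eps e$ in it, so it is acyclic. The complex therefore resolves the constant sheaf.

Now take cohomology with compact support. Every nonempty open convex set gives $\C[-d]$, and inclusions induce isomorphisms. We obtain $C_*(\Omega;\C)[-d]\simeq\C[-d]$.
\end{proof}

Let $\cC$ be the $R$-linear category with objects $x\in M_\R$ and morphisms
\[
\cC(x,y)=\Span\{\chi^m\mid m\in M,\ x\le y+m\},
\]
composed by multiplication. Note that $x\cong x+m$ in~$\cC$. Let $\Mod\cC$ be the abelian category of contravariant linear functors from~$\cC$ to vector spaces. Restriction to the morphisms~$\chi^0$ makes a $\cC$-module into a graded module. This restriction has an exact left adjoint, given by
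\[
(\Ind E)(y)=\bigoplus_{m\in M}E(y-m).
\]
For example, $\Ind\C_{\{y\le x\}}$ is the representable module $\cC(-,x)$.

Put $C_x=\Span\{\chi^m\mid x+m\in\Int\sigma^\vee\}$. This is a divisorial, hence finitely generated, $R$-module, and it is covariant in $x\in\cC$. Define an exact functor
\[
\gamma\colon\Mod\cC\to\Mod R,\qquad\gamma(H)=\colim_{\eps\downarrow0}H(\eps e).
\]
It sends $\cC(-,x)$ to~$C_x$, so its right adjoint sends~$P$ to $\Hom_R(C_\bullet,P)$. Since $C_{\eps e}=R$ for small~$\eps$, the counit is an isomorphism. Hence $\gamma$ is a Serre quotient. A Serre quotient induces a Verdier quotient on bounded derived categories~\cite[Theorem~3.2]{Mi}, so
\begin{equation}\label{eq serre}
D^b(\Mod\cC)/\ker\gamma\simeq D^b(\Mod R).
\end{equation}

\subsection{Functors to resolutions}

On a resolution~$Y$, set
\[
L_x=\cO\Big(\sum_{b\in B}\big(\lceil\pair xb\rceil-1\big)D_b\Big).
\]
If $x\le y+m$ then $\chi^m$ is a regular map $L_x\to L_y$. So $L$ is an $R$-linear functor on~$\cC$, and we obtain adjoint functors between $D(\Mod\cC)$ and $\Qcoh(Y)$, namely
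\[
g_Y(H)=H\otimes^{\mathbf L}_\cC L,\qquad h_Y(F)=\RHom(L_\bullet,F).
\]
Both preserve direct sums. For a cone~$\rho$ of~$Y$ and $\phi\in\Z^B$, consider the open, upward closed set
\[
U(\rho,\phi)=\{x\in M_\R\mid\pair xb>\phi_b\text{ for }b\in B_\rho\}.
\]
By~\eqref{eq sections}, the space $\Gamma(Y_\rho,L_x(-\phi))$ is spanned by the~$\chi^m$ with $x+m\in U(\rho,\phi)$. As a covariant functor of $x\in\cC$, it is thus the derived left Kan extension of the constant functor on $U(\rho,\phi)$. Therefore
\begin{equation}\label{eq chart}
\Gamma\big(Y_\rho,\,g_Y(H)(-\phi)\big)\simeq C_*\big(U(\rho,\phi);H\big).
\end{equation}

\begin{proposition}\label{prop push}
For a morphism of resolutions $p\colon Z\to Y$ we have $p_*g_Z\simeq g_Y$. Furthermore $\Gamma\circ g_Z\simeq\gamma$.
\end{proposition}

\begin{proof}
All these functors preserve colimits, so it suffices to identify $p_*L_x$ with~$L_x$, and $\Gamma(L_x)$ with~$C_x$, naturally in~$x$.

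Take a cone~$\rho$ of~$Y$ and $\phi$ as above, and choose $\ell\in M_\R$ with $\pair\ell b=\phi_b$ for $b\in B_\rho$. Then $\ell$ is integral on the marked vectors of~$Z$ in~$\rho$, and its values there describe~$p^*\cO(\phi)$. We use the usual formula for cohomology of toric line bundles (see~\cite[Section~4]{BH}). The weight~$m$ part of $H^i\big(p^{-1}Y_\rho,\,L_x\otimes p^*\cO(-\phi)\big)$ is the reduced cohomology $\widetilde H^{i-1}$ of the full simplicial subcomplex on those marked vectors $b\in\rho$ of~$Z$ with
\[
\pair{x+m-\ell}{b}\le0 .
\]
This subcomplex is a deformation retract of the convex set cut out by the same inequality in a cross-section of~$\rho$. So it is empty or contractible. It is empty exactly when $x+m-\ell$ is positive on $\rho\setminus\{0\}$, that is, when $x+m\in U(\rho,\phi)$. Hence $p_*L_x$ is a sheaf, equal to~$L_x$ as a subsheaf of rational functions. This identification is natural in~$x$. The same argument with $\sigma$ in place of~$\rho$ and $\ell=0$ gives $\Gamma(L_x)=C_x$.
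\end{proof}

\begin{proposition}\label{prop diagonal}
The counit $g_Yh_YF\to F$ is an isomorphism for every $F\in\Qcoh(Y)$.
\end{proposition}

\begin{proof}
By the \v Cech resolution, it suffices to take $F$ to be the pushforward of $\cO(\psi)$ from a chart~$Y_{\rho'}$. Then \eqref{eq sections} gives $h_YF=\Ind\C_V$, where
\[
V=\{x\mid\pair xb\le\psi_b+1\text{ for }b\in B_{\rho'}\}.
\]
Put $\Omega_m=U(\rho,\phi)\cap(V+m)$. As $V$ is downward closed, \eqref{eq chart} gives
\[
\Gamma\big(Y_\rho,\,g_Yh_YF(-\phi)\big)\simeq\bigoplus_{m\in M}C_*(\Omega_m;\C).
\]
Each $\Omega_m$ is empty or acyclic by Lemma~\ref{lem convex}, and the counit sends the class of any point of~$\Omega_m$ to~$\chi^m$. On the other hand, $\Gamma(Y_\rho,F(-\phi))$ has as basis the~$\chi^m$ with
\begin{equation}\label{eq overlap}
\phi_b\le\psi_b+\pair mb\qquad\text{for }b\in B_\rho\cap B_{\rho'}.
\end{equation}
If $\Omega_m$ is nonempty then \eqref{eq overlap} holds. Conversely, assume~\eqref{eq overlap}. Since $B_\rho\cap B_{\rho'}$ is linearly independent, some~$x$ satisfies the inequalities for~$\Omega_m$ indexed by this set. Take a linear function vanishing on $\rho\cap\rho'$, positive on $B_\rho\setminus B_{\rho'}$, and negative on $B_{\rho'}\setminus B_\rho$. Adding a large multiple of it to~$x$ gives a point of~$\Omega_m$.
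\end{proof}

\subsection{Slab modules}

The next proposition explains the choice of centred resolutions.

\begin{proposition}\label{prop slab}
Let $Y$ be centred at $v\in\sigma$. Let $E$ be a graded module which vanishes outside the slab $j+\delta\le\pair{-}{v}\le j+1$, where $j\in\Z$ and $0<\delta<1$. Then $g_Y(\Ind E)=0$.
\end{proposition}

\begin{proof}
Translation by~$M$ permutes the sets $U=U(\rho,\phi)$. So by~\eqref{eq chart} it suffices to show that $C_*(U;E)=0$ for all of them. If $v\in B_\rho$ and $\phi_v\ge j+1$, then $E$ vanishes on~$U$ and we are done. We may therefore assume that $v\notin B_\rho$ or $\phi_v\le j$.

Put $U'=\{y\in U\mid\pair yv<j+\delta\}$, so that $E$ vanishes on~$U'$. By the homological form of Quillen's Theorem~A, we have $C_*(U';E)\simeq C_*(U;E)$ provided that
\[
\Omega=\{y\in U'\mid y\le z\}
\]
is acyclic for every $z\in U$. The set $B_\rho\setminus\{v\}$ lies in a face of~$\sigma$ not containing~$v$. So there is $u\in\sigma^\vee$ which vanishes on $B_\rho\setminus\{v\}$ and has $\pair uv=1$. If $z\in U'$ then $z\in\Omega$. Otherwise $\Omega$ contains the point $z-tu$, with $t>0$, at which $v$ takes the value $j+\delta/2$. Thus $\Omega$ is nonempty. It is the intersection of an open convex set with $z-\sigma^\vee$, so it is acyclic by Lemma~\ref{lem convex}.
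\end{proof}

\section{Colimit equivalences}\label{sec equiv}

\subsection{B-side proof}

We keep $X$ affine for now. Let $S$ be a generating set, and take any toric web which contains a resolution~$Y_v$ for each $v\in S$. Choose the common resolution~$Z$ to be toric, and write $g=g_Z$ and $h=h_Z$.

\begin{proposition}\label{prop kernel}
If $H\in\Mod\cC$ and $\gamma(H)=0$, then $g(H)\in\cT$.
\end{proposition}

\begin{proof}
Let $\cS=g^{-1}(\cT)$. It is a localizing subcategory of $D(\Mod\cC)$, so the modules in it are closed under extensions and filtered colimits. It also contains any module with a left resolution by modules in~$\cS$. By Propositions~\ref{prop push} and~\ref{prop slab}, it contains $\Ind E$ whenever $E$ is a slab module for some $v\in S$.

\smallskip\noindent\emph{Step 1: vanishing near the origin.}
Since $\gamma$ is exact, we may assume that $H$ is a quotient of some $\cC(-,x)$. Put
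\[
A_\eps=\{y\in\Int\sigma^\vee\mid y\le\eps e\}.
\]
For each ray generator~$b$ of~$\sigma$, the set $\pair xb+\Z$ has a least positive element. So for small~$\eps$ we have $\cC(y,x)=C_x$ for all $y\in A_\eps$. Since $\gamma(H)=0$, each of the finitely many generators of~$C_x$ maps to zero in $H(\eps e)$ once $\eps$ is small enough. Fix such an~$\eps$. Then $H$ vanishes on~$A_\eps$.

\smallskip\noindent\emph{Step 2: localization at a face.}
Let $\tau$ be a face of~$\sigma$. Choose $u\in M$ in the relative interior of $\sigma^\vee\cap\tau^\perp$, and put $R_\tau=R[\chi^{-u}]$. We claim that, for small $\delta>0$, the module $H\otimes_RR_\tau$ vanishes on the $M$-invariant set
\[
\Theta=\{y\in M_\R\mid\pair yv\in\Z+(0,\delta)\text{ for all }v\in S\cap\tau\}.
\]
Take $y\in\Theta$ and put $n_v=\lfloor\pair yv\rfloor$. The integer relations $\sum a_vv=0$ among the elements of $S\cap\tau$ are generated by finitely many. For these, $\sum a_vn_v$ is an integer of absolute value at most $\delta\sum|a_v|$, so it is zero when $\delta$ is small. As $S\cap\tau$ generates the saturated sublattice $N\cap\R\tau$, there is $m\in M$ with $\pair mv=n_v$ for all $v\in S\cap\tau$. Replacing~$y$ by the isomorphic object $y-m$, we may assume that $0<\pair yv<\delta$ for these~$v$.

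Since $S\cap\tau$ spans the cone~$\tau$, the function~$y$ is now positive on $\tau\setminus\{0\}$. It is congruent modulo~$\tau^\perp$ to a point~$y_0$ of norm $O(\delta)$, with a constant independent of~$y$. The function~$u$ is positive on the rays of~$\sigma$ outside~$\tau$. So $z=y_0+c\delta u$ lies in $\Int\sigma^\vee$ for a fixed large constant~$c$, and lies in~$A_\eps$ when $\delta$ is small. Since $z-y\in\tau^\perp$, we have $y-nu\le z\le y+nu$ for large~$n$. Thus $\chi^{2nu}\in\cC(y,y)$ factors through~$z$, and so kills~$H(y)$. This proves the claim.

\smallskip\noindent\emph{Step 3: reduction to one orbit.}
Let $I_\tau\subset R$ be the ideal spanned by the~$\chi^m$ with $m\notin\tau^\perp$. Let $K_\tau$ be the Koszul complex over~$R_\tau$ on generators of~$I_\tau$. Its derived fibres are nonzero at all points of the torus orbit of~$\tau$. These orbits cover~$X$, so the~$K_\tau$ generate $D(\Mod R)$ as a localizing subcategory~\cite[Theorem~2.8]{Ne1}. It is therefore enough to prove that $H\otimes_RK_\tau\in\cS$ for each~$\tau$.

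This is a bounded complex. By Step~2, its cohomology modules are killed by~$I_\tau$ and vanish on~$\Theta$. Let $\mathcal A$ be the class of all $\cC$-modules with these two properties. It is closed under submodules and direct sums. We show that $\mathcal A\subset\cS$.

\smallskip\noindent\emph{Step 4: cutting into slabs.}
For $x\in M_\R$, let $J_x$ be the downward closure of
\[
\{y\in\Theta\mid y\le x\}\ \cup\ \{x-m\mid m\in\sigma^\vee\cap M,\ m\notin\tau^\perp\},
\]
and put $\Omega(x)=\{y\le x\}\setminus J_x$. Then $\Ind\C_{\Omega(x)}$ is the largest quotient of $\cC(-,x)$ lying in~$\mathcal A$. So every module in~$\mathcal A$ has a left resolution by direct sums of these, and it suffices to treat them.

Each $v\in\tau$ is bounded on~$\Omega(x)$. Indeed, for $y\in\Omega(x)$ write $x-y=\sum t_im_i$, where $t_i\ge0$ and the~$m_i$ generate the monoid $\sigma^\vee\cap M$. Then $t_i<1$ whenever $m_i\notin\tau^\perp$, since otherwise $y\le x-m_i$.

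The sets $\{\pair-v\le j\}$ and $\{\pair-v<j+\delta\}$, for $j\in\Z$ and $v\in S\cap\tau$, are downward closed. Cutting by them successively gives a filtration of~$\C_{\Omega(x)}$, which is finite by the boundedness just shown. On the support of each subquotient, every $v\in S\cap\tau$ takes values in a single interval of the form $(j,j+\delta)$ or $[j+\delta,j+1]$. Since $\Omega(x)$ misses~$\Theta$, for a nonzero subquotient some~$v$ has an interval of the second form. So all subquotients are slab modules, and $\Ind\C_{\Omega(x)}\in\cS$.
\end{proof}

\begin{theorem}\label{thm toric}
Let $X$ be any toric variety and $S$ a generating set. Every toric web containing a resolution centred at each $v\in S$ computes~$X$. The colimit of~$D(Y)$ over all toric orbifold resolutions is~$D(X)$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem enlarge}. The hypotheses of the first pass to the affine chart of each cone, so by Lemma~\ref{lem local} we may assume that $X=\Spec R$.

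By Proposition~\ref{prop kernel} and~\eqref{eq serre}, the functor~$g$ induces an exact functor
\[
s\colon D^b(\Mod R)\to\Qcoh(Z)/\cT\qquad\text{with}\quad s\circ\gamma\simeq g.
\]
The functor $f_*=\Gamma$ kills~$\cT$, and Proposition~\ref{prop push} gives $f_*s\simeq\mathrm{id}$. For $F\in D(Z)$ the complex~$hF$ is bounded, so Propositions~\ref{prop push} and~\ref{prop diagonal} give natural isomorphisms
\[
s(f_*F)\simeq s(f_*ghF)\simeq s(\gamma hF)\simeq ghF\simeq F
\]
in $\Qcoh(Z)/\cT$. In particular $s$ sends $f_*D(Z)$ into the thick subcategory $\Hc(Y_\bullet)$ of compact objects. By Lemma~\ref{lem dense}, it sends all of~$D(X)$ there. Hence $s$ is inverse to $\Hc(Y_\bullet)\to D(X)$.
\end{proof}

\subsection{A-side proof}

Put $T=M_\R/M$, so that $\Omega_T=T\times N_\R$. For a subset $A\subset N$, let $T_A\subset T$ be the subgroup of points which are integral on~$A$. The skeleta of~$X$ and of a toric orbifold resolution~$Y$ are
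\[
\Lambda_X=\bigcup_{\sigma\in\Sigma}T_{N\cap\sigma}\times(-\sigma),\qquad
\Lambda_Y=\bigcup_{\rho}T_{B_\rho}\times(-\rho).
\]
Let $\Sh_\Lambda(T)$ be the category of unbounded complexes of sheaves with microsupport in~$\Lambda$. It is compactly generated, and $\Sh^w_\Lambda(T)$ denotes its compact objects~\cite{N}. A morphism $Z\to Y$ gives $\Lambda_X\subset\Lambda_Y\subset\Lambda_Z$. The left adjoints of the resulting inclusions preserve compact objects, and are the functors in the colimit below.

\begin{theorem}\label{thm mirror}
We have $\Lambda_X=\bigcap_{v\in S}\Lambda_{Y_v}$. The category $\Sh^w_{\Lambda_X}(T)$ is the colimit of the $\Sh^w_{\Lambda_Y}(T)$, taken either over the diagram $(Z\to Y_v)_{v\in S}$ or over all toric orbifold resolutions.
\end{theorem}

\begin{proof}
Let $(x,-\xi)$ lie in the intersection, with $\xi$ in the relative interior of $\sigma\in\Sigma$, and take $v\in S\cap\sigma$. Every cone of~$\Sigma$ containing~$\xi$ contains~$\sigma$, and hence~$v$. As $Y_v$ is centred at~$v$, every cone of~$Y_v$ containing~$\xi$ has $v$ as a marked vector. So $\pair xv\in\Z$. These vectors~$v$ generate $N\cap\R\sigma$, and hence $(x,-\xi)\in\Lambda_X$.

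The ind-completion of either colimit is the limit of the categories $\Sh_{\Lambda_Y}(T)$ along the right adjoints, which are inclusions of full subcategories of sheaves on~$T$. Both index categories are contractible. So the limit is the intersection of these subcategories, namely $\Sh_{\Lambda_X}(T)$. Now take compact objects.
\end{proof}

The smooth coherent-constructible correspondence gives equivalences $\kappa_Y\colon\Qcoh(Y)\simeq\Sh_{\Lambda_Y}(T)$ for toric orbifolds~\cite{K}. They take pullback along a morphism of resolutions to the inclusion; see~\cite[Theorem~5.16]{FLTZ} and~\cite[Sections~3 and~5]{DK}.

\begin{corollary}\label{cor ccc}
For every toric variety~$X$, the equivalences $\kappa_Y$ induce an equivalence $D(X)\simeq\Sh^w_{\Lambda_X}(T)$.
\end{corollary}

\begin{proof}
The left adjoint of~$p^*$ is $\omega_Y^{-1}\otimes p_*(-\otimes\omega_Z)$. So, as in~\cite{DK}, the functors $\kappa_Y(-\otimes\omega_Y^{-1})$ identify the diagram $(D(Z)\to D(Y_v))_{v\in S}$ with the first diagram in Theorem~\ref{thm mirror}. There are no composable arrows, so no further coherence is needed. Take colimits, using Theorems~\ref{thm toric} and~\ref{thm mirror}.
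\end{proof}

By Ganatra--Pardon--Shende~\cite{GPS}, the category $\Sh^w_\Lambda(T)$ is opposite to the split-closed wrapped Fukaya category of~$\Omega_T$ with stop~$\Lambda^\infty$. So Theorem~\ref{thm mirror} and Corollary~\ref{cor ccc} are also statements about Fukaya categories.

\section{Applications to singularities}\label{sec appl}

\subsection{Crepant resolutions}

A toric orbifold resolution of a Gorenstein toric variety is crepant exactly when all its marked vectors lie on the polytopes~$P_\sigma$.

\begin{theorem}\label{thm crepant}
The crepant toric orbifold resolutions compute~$X$ if and only if $P_\sigma\cap N$ generates $N_\sigma=N\cap\R\sigma$ for every cone~$\sigma$.
\end{theorem}

\begin{proof}
If the condition holds, then $S=\bigcup_\sigma P_\sigma\cap N$ is generating. The resolutions~$Y_v$ constructed in Section~\ref{sec toric} are crepant, so Theorem~\ref{thm toric} applies.

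Suppose instead that $P_\sigma\cap N$ generates a proper subgroup $N'\subset N_\sigma$. By Lemma~\ref{lem local} we may restrict the web to the affine chart~$X_\sigma$. Put $G=N_\sigma/N'$, and enlarge~$N'$ to a sublattice $N''\subset N$ by adding a complement to~$N_\sigma$. Let $X''$ be the toric variety of~$\sigma$ for the lattice~$N''$. Then $[X''/G]$ has coarse space~$X_\sigma$, and has stabilizer~$G$ along its closed orbit.

The marked vectors of the crepant resolutions lie in~$N'$, and hence so do those of a common toric resolution~$Z$. All of these therefore map compatibly to $[X''/G]$, and pushforward to $[X''/G]$ kills~$\cK$. Take a maximal cone~$\rho$ of~$Z$ and a closed point~$z$ in its orbit. The stabilizer $N_\sigma/\Z B_\rho$ of~$z$ surjects onto~$G$. Let $F$ be the skyscraper sheaf at~$z$ given by a nontrivial character of~$G$. Its pushforward to $[X''/G]$ is nonzero, while its pushforward to~$X_\sigma$ is zero. Thus $F$ lies in $\ker f_*$ but not in~$\cK$.
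\end{proof}

\subsection{Toroidal and quotient singularities}

A toroidal embedding without self-intersection admits, Zariski locally, \'etale maps to affine toric varieties respecting the boundary. Its cones form a complex, and subdivisions of this complex give proper birational modifications compatible with the charts~\cite[Chapter~II]{KKMS}.

\begin{theorem}\label{thm toroidal}
A toroidal embedding~$X$ without self-intersection is computed by a web, and so satisfies birational descent.
\end{theorem}

\begin{proof}
A simplicial subdivision of the cone complex with marked vectors gives an orbifold resolution: take the canonical stack of the modification, and then roots along the boundary divisors. Choose a generating set~$S$ for the complex. The constructions of Section~\ref{sec toric} give resolutions~$Y_v$ and a common resolution~$Z$. On each chart this web is the \'etale pullback of a toric web as in Theorem~\ref{thm toric}. Conclude by Lemmas~\ref{lem local} and~\ref{lem enlarge}.
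\end{proof}

\begin{theorem}\label{thm quotient}
Let $\cX$ be an orbifold whose coarse space $\pi\colon\cX\to X$ is a variety, and let $Y\to X$ be any resolution by a variety. Then the web $(\cX,Y)$ computes~$X$.
\end{theorem}

\begin{proof}
Take a common resolution $\cX\xleftarrow{p}Z\xrightarrow{q}Y$. On coherent sheaves, $\pi_*$ is exact with a fully faithful left adjoint. So it is a Serre quotient, and $D(X)=D(\cX)/\ker\pi_*$ by~\cite{Mi}. By~\eqref{eq Hc} we must show that $p_*(\ker q_*)$ split-generates $\ker\pi_*$. Applying~\cite{Ne2} to the duals of these subcategories, it suffices to prove the following. If $F\in\Qcoh(\cX)$ satisfies $\Gamma(p_*K\otimes F)=0$ for all $K\in\ker q_*$, then $\pi_*(G\otimes F)=0$ for all $G\in\ker\pi_*$.

By the projection formula, $p^*F$ is right orthogonal to $(\ker q_*)^\vee$. The dual of the decomposition~\eqref{eq sod} then shows that $p^*F$ is pulled back from~$Y$.

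We claim that stabilizers act trivially on the derived fibres of~$F$ at all geometric points. Take such a point, over an algebraically closed field~$k$, and an automorphism~$a$ of it of order~$r$. After base change to~$k$, choose formal coordinates~$t_i$ at the point on which $\langle a\rangle\cong\mu_r$ acts with weights $w_i>0$. Let $k'$ be an algebraic closure of $k(c_1,\dots,c_d)$. The substitution $t_i=c_is^{w_i}$ is injective on power series, and defines a morphism
\[
[\Spec k'[[s]]/\mu_r]\to\cX
\]
taking the generic point to the generic point. Since $p$ is proper and birational, the arc lifts to~$Z$ after adjoining a root~$s^{1/n}$. Since $Z$ is separated, the lift is $\mu_{rn}$-equivariant. At the closed point we obtain a morphism $B\mu_{rn}\to Z$ whose composition with~$p$ maps $\mu_{rn}$ onto~$\langle a\rangle$. Its composition with~$q$ factors through $\Spec k'$, because $Y$ is a variety. As $p^*F$ is pulled back from~$Y$, the claim follows.

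Finally let $x\in X$ be any point, and $K_x$ the Koszul complex over~$\cO_{X,x}$ on generators of the maximal ideal. The complex $G\otimes\pi^*K_x$ has cohomology of finite length, killed by~$\pi_*$. It is thus a finite extension of shifts of sheaves without invariants on the residual gerbe at~$x$. By the claim, their tensor products with~$F$ have no invariants either. So $\pi_*(G\otimes F)\otimes K_x=0$ for all~$x$, and hence $\pi_*(G\otimes F)=0$.
\end{proof}

In these situations we may also recover perfect complexes, as Bondal, Kapranov, and Schechtman do with~$\mathbb H^0$ of a flober.

\begin{corollary}
Suppose that a web computes a variety~$X$ with rational singularities. Then $f^*$ identifies perfect complexes on~$X$ with $\bigcap_ip_i^*D(Y_i)\subset D(Z)$.
\end{corollary}

\begin{proof}
By~\eqref{eq sod} the intersection is~${}^\perp\cK$, and $\cK=\ker f_*$. For $F\in{}^\perp\cK$ and $G\in D(Z)$, the complex $\RHom(f_*F,f_*G)=\RHom(F,G)$ is bounded. By Lemma~\ref{lem dense}, so is $\RHom(f_*F,\cO_x)$ for every closed point~$x$, and hence $f_*F$ is perfect. The cone of $f^*f_*F\to F$ lies in both $\cK$ and~${}^\perp\cK$, so it vanishes. Full faithfulness of~$f^*$ follows from $f_*\cO_Z=\cO_X$.
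\end{proof}

\subsection{An obstruction}

Let $X$ be a normal variety. Call a divisorial valuation~$\nu$ \emph{unavoidable} if its centre on~$X$ has codimension at least~$2$, but its centre on every orbifold resolution is a divisor.

\begin{proposition}\label{prop obstruction}
If $X$ has an unavoidable valuation, then it does not satisfy birational descent.
\end{proposition}

\begin{proof}
The valuation ring~$\cO_\nu$ is a local ring of the coarse space of every resolution~$Y$, and the maps between these coarse spaces are isomorphisms over it. So pushforward to the coarse space followed by localization gives compatible functors $D(Y)\to D(\Spec\cO_\nu)$. If birational descent holds, they factor through an exact functor~$\Phi$ on~$D(X)$.

Take a resolution $f\colon Y\to X$ by a variety, with $E\subset Y$ the centre of~$\nu$. Since $\dim E>\dim f(E)$, there is a closed subvariety $E'\subsetneq E$ with $f(E')=f(E)$. By Lemma~\ref{lem dense}, the object $f_*\cO_E$ is split-generated by pushforwards from~$D(E')$. These are killed by~$\Phi$, whereas $\Phi(f_*\cO_E)$ is the residue field of~$\nu$. This is a contradiction.
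\end{proof}

\begin{theorem}\label{thm counter}
Let $V\subset\mathbb P^4$ be a very general quartic, and $X\subset\C^5$ its affine cone. Then $X$ is Gorenstein and canonical, and does not satisfy birational descent.
\end{theorem}

\begin{proof}
Blowing up the vertex of the hypersurface~$X$ gives a crepant resolution with exceptional divisor~$V$. This proves the first statement. We show that the corresponding valuation~$\nu$ is unavoidable.

Suppose that its centre on an orbifold resolution has codimension at least~$2$. Shrink the orbifold so that the centre is smooth, blow up the centre, and repeat. As in~\cite[Lemma~2.45]{KM}, the centre becomes a divisor after finitely many steps. Indeed, blow-ups do not enlarge stabilizers, so each step lowers the log discrepancy of~$\nu$ by at least a fixed positive amount, and log discrepancies over an orbifold are positive. The last exceptional divisor is a projective bundle over the previous centre, and its coarse space is birational to~$V$. So $V$ is birational to a fibration with general fibre $\mathbb P^r/G$, where $r\ge1$ and $G$ is finite.

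Smooth quartic threefolds are birationally superrigid~\cite{IM,P}. In particular $V$ is not birational to a fibration with uniruled fibres over a base of positive dimension, and birational smooth quartics are projectively equivalent. The first fact shows that $V$ is birational to $\mathbb P^3/G$ for a finite subgroup $G\subset\mathrm{PGL}_4(\C)$. There are only countably many conjugacy classes of such subgroups. By the second fact, this accounts for only countably many points in the $45$-dimensional moduli space of smooth quartics. So $\nu$ is unavoidable for very general~$V$, and Proposition~\ref{prop obstruction} applies.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop obstruction} applies equally to resolutions by varieties. The exceptional curve of the $A_1$ singularity appears on all of these, which is why orbifolds are needed in Question~(i). We do not know whether every klt threefold satisfies birational descent.
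\end{remark}

\begin{thebibliography}{KKMS}

\bibitem[B+]{Cox} M.~Ballard, C.~Berkesch, M.~K.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, and J.~Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem[BKS]{BKS} A.~Bondal, M.~Kapranov, and V.~Schechtman, \emph{Perverse schobers and birational geometry}, Selecta Math. 24 (2018).

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

\bibitem[BH]{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009).

\bibitem[DK]{DK} W.~Donovan and T.~Kuwagaki, \emph{Mirror symmetry for perverse schobers from birational geometry}, Comm. Math. Phys. 381 (2021).

\bibitem[E]{E} A.~Efimov, \emph{Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).

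\bibitem[FLTZ]{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann, and E.~Zaslow, \emph{The coherent-constructible correspondence for toric Deligne--Mumford stacks}, arXiv:0911.4711.

\bibitem[FMN]{FMN} B.~Fantechi, E.~Mann, and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. 648 (2010).

\bibitem[FH]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. 9 (2023).

\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).

\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, arXiv:2303.03763.

\bibitem[IM]{IM} V.~Iskovskikh and Yu.~Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. 86 (1971).

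\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[K]{K} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).

\bibitem[KZ]{KZ} T.~Kuwagaki and B.~Zhang, \emph{Almost mathematics, persistence module, and Tamarkin category}, arXiv:2503.15933.

\bibitem[L]{Lank} P.~Lank, \emph{Bondal--Orlov localization for klt type singularities}, arXiv:2612.37725.

\bibitem[M]{Mi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem[Na]{N} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem[Ne1]{Ne1} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

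\bibitem[Ne2]{Ne2} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Nev]{Nev} T.~Nevins, \emph{Descent of coherent sheaves and complexes to geometric invariant theory quotients}, arXiv:math/0206297.

\bibitem[PS]{PS} N.~Pavic and E.~Shinder, \emph{$K$-theory and the singularity category of quotient singularities}, Ann. K-Theory 6 (2021).

\bibitem[P]{P} A.~Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. 190, Amer. Math. Soc., 2013.

\bibitem[V]{V} D.~Vaintrob, \emph{Coherent-constructible correspondences and log-perfectoid almost mirror symmetry for the torus}, preprint.

\end{thebibliography}

\end{document}
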